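\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gR}{\widetilde{\mathbb{R}}}
\newcommand{\gC}{\widetilde{\mathbb{C}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Gc}{\mathcal{G}_{\mathrm{c}}}
\newcommand{\Ginf}{\mathcal{G}^\infty}
\newcommand{\D}{\mathcal{D}}
\newcommand{\WF}{\mathrm{WF}_g}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Om}{\Omega}
\newcommand{\FT}[1]{\widehat{#1}}

\begin{document}

\title{Elliptic regularity and solvability for equations with Colombeau
coefficients, without parametrices or fundamental solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
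\maketitle

\begin{abstract}
H\"ormann and Oberguggenberger proved that a WH-elliptic operator with
constant Colombeau coefficients and slow scale radius is
$\Ginf$-hypoelliptic. We give a half-page proof, which consists of an
integration by parts, an induction and Fourier inversion. It also covers
their separate result on second order operators and, combined with Baire's
theorem, their microlocal result. Their solvability criterion is derived
from a Fourier series with period $2\pi/\eps$.
\end{abstract}

\section{Introduction}

Our aim is to find out how little is needed to prove the elliptic regularity
theorem for operators with constant Colombeau coefficients. Must one
construct an approximate inverse of the operator? At which point does the
slow scale condition enter?

To begin with, let
\begin{equation}\label{PDO}
  P(D)=\sum_{|\gamma|\le m}a_\gamma D^\gamma,\qquad D=-i\partial,
\end{equation}
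be an elliptic operator with complex coefficients. Outside some ball, its
symbol is bounded below by a positive multiple of $(1+|\xi|)^m$, and the
quotients $\partial^\alpha P/P$ are $O((1+|\xi|)^{-|\alpha|})$. A distribution
$u$ is then smooth wherever $P(D)u$ is. If the $a_\gamma$ are generalized
numbers, the symbol is a net of polynomials $P_\eps$, and the radius $r_\eps$
of the ball may tend to infinity as $\eps\to0$. The two estimates, in the form
given in Definition \ref{WHdef}, define \emph{WH-ellipticity}. Smoothness is
replaced by membership in Oberguggenberger's subalgebra $\Ginf(\Om)$ of the
Colombeau algebra $\G(\Om)$ \cite{O}. The main regularity theorem of H\"ormann
and Oberguggenberger \cite[Theorem 5.5]{HO} asserts that
\begin{equation}\label{hypo}
  u\in\G(\Om),\quad P(D)u\in\Ginf(\Om)
  \quad\Longrightarrow\quad u\in\Ginf(\Om)
\end{equation}
whenever $P$ is WH-elliptic and $r_\eps$ is of slow scale.

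The proof in \cite{HO} builds a parametrix from a truncation of $1/P_\eps$.
It requires estimates for all derivatives of the truncated symbol, a bound on
the remainder, a Sobolev estimate, regularity of the kernel away from the
origin, and a decomposition of the solution into four convolutions. Later
work treats much wider classes of operators by pseudodifferential
parametrices \cite{GGO,GH}, or describes hypoellipticity through fundamental
solutions in the dual of a Colombeau algebra \cite{Ga}. The most elementary
earlier approach known to us, and the closest to ours, is that of H\"ormann,
Oberguggenberger and Pilipovi\'c \cite{HOP}, which also admits variable
coefficients. Following \cite[Theorem 8.3.1]{H1}, they solve the adjoint
equation approximately by a truncated Neumann series. The resulting test
functions depend on $\eps$, on the frequency and on the order of truncation.
One then has to estimate their derivatives, the error, and their pairing with
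the right-hand side.

Our proof constructs no auxiliary object. It proceeds by induction on $k$ in
the statement
\[
  |\FT{\vphi u_\eps}(\xi)|\le C_{k,\vphi}\,\eps^{-M}
  \Big(\frac{1+r_\eps}{1+|\xi|}\Big)^k
  \qquad\text{for all test functions $\vphi$ supported in $K$.}
\]
For $|\xi|\le r_\eps$ the inductive step is trivial. For $|\xi|\ge r_\eps$ it
is one integration by parts, which merely replaces $\vphi$ by its
derivatives. The compact set $K$ and the exponent $M$ never change, the test
functions depend neither on $\eps$ nor on $\xi$, and $1/P_\eps$ is never
differentiated.

The ingredients are classical. Gaining one order at a time from the Leibniz
formula is the usual way to prove interior regularity in Sobolev spaces
(see \cite[Chapter IV]{H63} and \cite[Chapter 8]{Ru}). Repeated integration
by parts is used for first order operators in \cite[Section 6]{HO}, and
unwinding our induction would reproduce the Neumann series of \cite{H1,HOP}.
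The simplification lies in the choice of the inductive statement, which makes
it unnecessary to form that series or to estimate it.

The other subject of \cite{HO} is the solvability of $P(D)u=f$ for compactly
supported $f$. There the proof rests on H\"ormander's uniformly bounded
fundamental solutions and his spaces $B_{p,k}$ \cite[Theorem 3.1.1]{H63}. We
use instead the idea of Dadok and Taylor \cite{DT} of treating local
solvability as a small divisor problem for Fourier series (see also
\cite{Ch}). To this we add an elementary divisor estimate that is uniform in
the polynomial, and the observation that a solution on a cube of side
$2\pi/\eps$ is already a global solution in the Colombeau algebra.

The paper is organized in this way. Section 2 contains the definitions.
Section 3 proves the main theorem and deduces the second order result
\cite[Proposition 5.8]{HO}. The last two sections are not needed for the main
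theorem: Section 4 treats the microlocal result \cite[Theorem 6.7]{HO}, and
Section 5 the solvability criterion \cite[Corollary 7.9]{HO}. No result of
\cite{HO} is used in any proof.

\section{Colombeau algebras and WH-ellipticity}

We use the setting of \cite{HO}; background may be found in \cite{GKOS}. Let
$\Om\subseteq\R^n$ be open and nonempty. For a net $(u_\eps)_{\eps\in(0,1]}$
of smooth functions on $\Om$, consider the estimate
\begin{equation}\label{growth}
  \sup_{x\in K}|\partial^\beta u_\eps(x)|=O(\eps^{-p})\qquad(\eps\to0).
\end{equation}
The net is \emph{moderate} if for each compact $K\Subset\Om$ and each
$\beta\in\N_0^n$ this holds with some $p\in\R$, and \emph{null} if it always
holds with every $p\in\R$. The algebra $\G(\Om)$ is the quotient of the
moderate nets by the null nets. An element belongs to $\Ginf(\Om)$ if, for
each $K$, one $p$ serves for all $\beta$. This property is independent of the
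representative. The compactly supported elements form $\Gc(\Om)$; by means of
a cut-off, each of them is represented by a net supported in a fixed compact
set.

Nets of real and complex numbers give the rings $\gR$ and $\gC$ in the same
way. A generalized number $a$ is invertible exactly when $|a_\eps|\ge\eps^N$
for some $N$ and all small $\eps$. A net of numbers $(r_\eps)_\eps$ is of
\emph{slow scale} if $|r_\eps|^t=O(\eps^{-1})$ for every $t\ge0$. Sums and
products of such nets are again of slow scale.

\begin{defn}\label{WHdef}
An operator (\ref{PDO}) with coefficients in $\gC$ is \emph{WH-elliptic with
radius} $r_\eps>0$ if, for a representative $(P_\eps)_\eps$ of its symbol and
certain constants $N$ and $C_\alpha$,
\[
  |P_\eps(\xi)|\ge\eps^N(1+|\xi|)^m,\qquad
  |\partial^\alpha P_\eps(\xi)|\le
     C_\alpha|P_\eps(\xi)|(1+|\xi|)^{-|\alpha|}
\]
for all $\alpha\in\N_0^n$, all small $\eps$ and all $\xi\in\R^n$ with
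$|\xi|\ge r_\eps$.
\end{defn}

Estimates involving $\eps$ are asserted for sufficiently small $\eps$. Unless
stated otherwise, the threshold and the constants $C$ may depend on the test
function and on the orders of differentiation and decay. They never depend on
$\eps$, $x$ or $\xi$. We write $\D(K)$ for the smooth functions supported in
$K$, and $\FT v(\xi)=\int e^{-ix\xi}v(x)\,dx$. Since
$\xi^\beta\FT v=\FT{D^\beta v}$,
\begin{equation}\label{decay}
  |\FT v(\xi)|\le C_{K,k}\,\|v\|_{C^k}\,(1+|\xi|)^{-k}
  \qquad(v\in\D(K),\ k\in\N_0).
\end{equation}

\section{The regularity theorem for WH-elliptic operators with constant
coefficients}

Let $P$ be a polynomial of degree at most $m$, $v\in C^\infty(\Om)$ and
$\vphi\in\D(K)$, where $K\Subset\Om$. Integration by parts and Taylor's
formula for $P$ give
\begin{equation}\label{parts}
  \FT{\vphi\,P(D)v}(\xi)=\int e^{-ix\xi}\,v\,P(\xi-D)\vphi\,dx
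  =\sum_{|\alpha|\le m}\partial^\alpha P(\xi)\,\FT{\vphi_\alpha v}(\xi),
\end{equation}
where $\vphi_\alpha=(-D)^\alpha\vphi/\alpha!$ again belongs to $\D(K)$, and
$\vphi_0=\vphi$.

\begin{thm}[{\cite[Theorem 5.5]{HO}}]\label{main}
Suppose that $P(D)$ has coefficients in $\gC$ and is WH-elliptic with a slow
scale radius $r_\eps$. If $u\in\G(\Om)$ and $P(D)u\in\Ginf(\Om)$, then
$u\in\Ginf(\Om)$.
\end{thm}

\begin{proof}
Put $w=w_\eps(\xi)=(1+r_\eps)/(1+|\xi|)$. Of the WH-ellipticity we only use
that
\begin{equation}\label{weak}
  |P_\eps(\xi)|\ge\eps^N,\qquad
  |\partial^\alpha P_\eps(\xi)|\le C\,w\,|P_\eps(\xi)|
  \qquad(\alpha\ne0,\ |\xi|\ge r_\eps).
\end{equation}
Let $(u_\eps)_\eps$ represent $u$, put $f_\eps=P_\eps(D)u_\eps$, and fix
$K\Subset\Om$. As $(f_\eps)_\eps$ represents an element of $\Ginf(\Om)$, there
is $M$ such that $u_\eps=O(\eps^{-M})$ and
$\partial^\beta f_\eps=O(\eps^{N-M})$ on $K$ for all $\beta$. We claim that
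for every $k\in\N_0$ and every $\vphi\in\D(K)$,
\begin{equation}\label{claim}
  |\FT{\vphi u_\eps}(\xi)|\le C\,\eps^{-M}w^k\qquad(\xi\in\R^n).
\end{equation}

For $k=0$ this follows from the bound on $u_\eps$. Assume it for some $k$ and
all $\vphi\in\D(K)$. If $|\xi|\le r_\eps$, then $w\ge1$, so we may replace $k$
by $k+1$. If $|\xi|\ge r_\eps$, we solve (\ref{parts}) for the term with
$\alpha=0$ and obtain from (\ref{weak})
\[
  |\FT{\vphi u_\eps}(\xi)|\le\eps^{-N}|\FT{\vphi f_\eps}(\xi)|
   +C\,w\sum_{0<|\alpha|\le m}|\FT{\vphi_\alpha u_\eps}(\xi)|.
\]
Both terms are at most $C\eps^{-M}w^{k+1}$: the first by (\ref{decay}) and
$(1+|\xi|)^{-1}\le w$, the second by the induction hypothesis for the finitely
many $\vphi_\alpha$. This proves (\ref{claim}).

Given $\beta$, take $k=|\beta|+n+1$. Fourier inversion yields
\begin{equation}\label{final}
  \sup|\partial^\beta(\vphi u_\eps)|
  \le\int|\xi|^{|\beta|}\,|\FT{\vphi u_\eps}(\xi)|\,d\xi
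  \le C\eps^{-M}(1+r_\eps)^{|\beta|+n+1}.
\end{equation}
Since $r_\eps$ is of slow scale, this is $O(\eps^{-M-1})$ for every $\beta$.
We can choose $\vphi=1$ near any prescribed compact subset of $\Om$, with
$K=\operatorname{supp}\vphi$. Hence $u\in\Ginf(\Om)$.
\end{proof}

\begin{rem}
The slow scale condition was used only after (\ref{final}). That estimate
holds for an arbitrary radius and says that each derivative costs at most one
factor $1+r_\eps$. This rate cannot be improved, as an example from
\cite[Section 6]{HO} shows: the symbol $\xi-1/\eps$ is WH-elliptic with radius
$2/\eps$, and its operator annihilates $e^{ix/\eps}$.
\end{rem}

Since only (\ref{weak}) was needed, the proof also applies to the second order
operators treated in \cite{HO} by a chain of changes of variables, although
these need not be WH-elliptic. Let
\[
  P(\xi)=\xi^TA\xi+b^T\xi+c,\qquad
  A=Q^T\operatorname{diag}(\lambda_1,\dots,\lambda_n)\,Q,
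\]
where $b\in\gC^n$, $c\in\gC$, the matrix $Q$ is represented by real orthogonal
matrices, and the $\lambda_j\in\gR$ are nonnegative and invertible. Put
$b'=Qb$ and $c'=c-\sum_j(b_j')^2/(4\lambda_j)$. Assume that $c'$ is zero or
invertible, and let $\mu=1$ in the first case and $\mu=|c'|$ in the second.

\begin{prop}
If $\lambda_j/\mu$, $\mu/\lambda_j$ and $b_j'/\lambda_j$ are of slow scale for
all $j$, then (\ref{hypo}) holds.
\end{prop}

This contains \cite[Proposition 5.8]{HO}, where $\Om=\R^n$ and
$b_j'/\lambda_j$ is required to be $O(\log(1/\eps))$.

\begin{proof}
It is enough to treat the symbol
\[
  R(\xi)=\frac{P(\xi)}{\mu}=\sum_{j=1}^n\frac{\lambda_j}{\mu}
  \Big((Q\xi)_j+\frac{b_j'}{2\lambda_j}\Big)^2+\frac{c'}{\mu}.
\]
Its coefficients are of slow scale, and its principal part $R_2$ is at least
$\min_j(\lambda_j/\mu)\,|\xi|^2$. So there is a slow scale net $s_\eps\ge1$
such that, for $|\xi|\ge1$ and $\alpha\ne0$,
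\[
  R_{2,\eps}\ge(1+|\xi|)^2/s_\eps,\qquad
  |R_\eps-R_{2,\eps}|+|\partial^\alpha R_\eps|\le s_\eps(1+|\xi|).
\]
For $|\xi|\ge r_\eps:=2s_\eps^2$ it follows that
$|R_\eps|\ge(1+|\xi|)^2/(2s_\eps)\ge1$ and
$|\partial^\alpha R_\eps|\le w|R_\eps|$. Thus $R$ satisfies (\ref{weak}).
\end{proof}

\section{Micro-elliptic regularity for operators with slow scale coefficients}

A point $(x_0,\xi_0)\in\Om\times(\R^n\setminus0)$ lies outside the
\emph{generalized wave front set} $\WF(f)$ of $f\in\G(\Om)$ if there are an
open neighborhood $U$ of $x_0$ and a conic neighborhood $\Gamma$ of $\xi_0$
with the following property. For each $\vphi\in\D(U)$ there is $N\in\N$ such
that, for every $l\in\N$,
\begin{equation}\label{rapid}
  |\FT{\vphi f_\eps}(\xi)|\le C\eps^{-N}(1+|\xi|)^{-l}\qquad(\xi\in\Gamma).
\end{equation}
An element of $\G(\Om)$ is of \emph{slow scale} if all the suprema in
(\ref{growth}) are slow scale nets. Neither notion depends on the
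representative. The principal part $P_m$ of an operator $P(x,D)$ of order $m$
is \emph{W$_{\mathrm{sc}}$-elliptic} at $(x_0,\xi_0)$ if, for some
representative, some $U$ and $\Gamma$ as above, and positive slow scale nets
$r_\eps$ and $s_\eps$,
\begin{equation}\label{Wsc}
  |P_{m,\eps}(x,\xi)|\ge(1+|\xi|)^m/s_\eps
  \qquad(x\in U,\ \xi\in\Gamma,\ |\xi|\ge r_\eps).
\end{equation}
Let $\mathrm{Ell}(P_m)$ be the set of these points.

With variable coefficients the test functions do depend on $\eps$ and $\xi$,
so we need (\ref{rapid}) uniformly in $\vphi$. In \cite[Lemma 6.9]{HO} and in
\cite{HOP}, such uniformity is obtained by splitting a convolution integral
along cones. The argument of the Banach--Steinhaus theorem gives it without
computation.

\begin{lemma}\label{baire}
Let $f$, $U$, $\Gamma$ be as in (\ref{rapid}), and let $K\Subset U$. There is
$N$ such that for every $l$ one can find $p$, $C$ and $\eps_0$, independent of
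$\vphi$, with
\[
  |\FT{\vphi f_\eps}(\xi)|\le C\eps^{-N}\|\vphi\|_{C^p}(1+|\xi|)^{-l}
  \qquad(\vphi\in\D(K),\ \xi\in\Gamma,\ \eps<\eps_0).
\]
\end{lemma}

\begin{proof}
For $N,l,j\in\N$, let $F_{Nlj}$ be the set of $\vphi\in\D(K)$ that satisfy
(\ref{rapid}) with $C=j$ for all $\eps<1/j$. These sets are closed, convex and
symmetric, and the Fr\'echet space $\D(K)$ equals
$\bigcup_N\bigcap_l\bigcup_jF_{Nlj}$. By Baire's theorem,
$\bigcap_l\bigcup_jF_{Nlj}$ is nonmeager for some $N$. For this $N$ and each
$l$, some $F_{Nlj}$ therefore has an interior point, and hence contains a set
$\{\vphi:\|\vphi\|_{C^p}\le\delta\}$ with $\delta>0$. By homogeneity the
assertion holds with $C=j/\delta$ and $\eps_0=1/j$.
\end{proof}

The case $m=1$ of the next theorem is \cite[Theorem 6.7]{HO}. Extensions to
higher order are known \cite{HOP,GH}, and the order plays no role in the
proof.

\begin{thm}
If $P(x,D)$ has order $m$ and slow scale coefficients, then
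\[
  \WF(u)\subseteq\WF(Pu)\cup\mathrm{Ell}(P_m)^{\mathrm c}
  \qquad(u\in\G(\Om)).
\]
\end{thm}

\begin{proof}
Take a point outside the right-hand side. Choose $U$ and $\Gamma$ so that
(\ref{Wsc}) holds and $f_\eps=P_\eps(x,D)u_\eps$ satisfies (\ref{rapid}), and
fix $K\Subset U$. On $K$, the lower order terms of $P_\eps$ are bounded by a
slow scale multiple of $(1+|\xi|)^{m-1}$. After replacing $r_\eps$ by a larger
slow scale net, we thus have
\[
  |P_\eps(x,\xi)|\ge(1+|\xi|)^m/(2s_\eps)\quad\text{for }
  x\in K,\ \xi\in\Gamma_\eps:=\{\xi\in\Gamma:|\xi|\ge r_\eps\}.
\]
By the quotient rule, each $x$-derivative of $1/P_\eps$ is bounded there by a
slow scale multiple of $(1+|\xi|)^{-m}$.

Call a family $\vphi=(\vphi_{\eps,\xi})$ in $\D(K)$, indexed by small $\eps$
and $\xi\in\Gamma_\eps$, \emph{admissible} if
$\sup_\xi\|\vphi_{\eps,\xi}\|_{C^p}$ is of slow scale for every $p$. If
$\vphi$ is admissible, then so are
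\[
  \psi=\frac{\vphi}{P_\eps(\cdot,\xi)}\qquad\text{and}\qquad
  \chi=(1+|\xi|)\sum_{0<|\alpha|\le m}\frac{(-D_x)^\alpha}{\alpha!}
     \big(\psi\,\partial_\xi^\alpha P_\eps(\cdot,\xi)\big),
\]
because $\partial_\xi^\alpha P_\eps$ has slow scale coefficients and degree at
most $m-1$ in $\xi$. Integration by parts at fixed $\eps$ and $\xi$, as in
(\ref{parts}), gives
\begin{equation}\label{parts2}
  \FT{\psi f_\eps}(\xi)=\FT{\vphi u_\eps}(\xi)
     +(1+|\xi|)^{-1}\,\FT{\chi u_\eps}(\xi).
\end{equation}
Take $N$ from Lemma \ref{baire}, and $M\ge N$ with $u_\eps=O(\eps^{-M})$ on
$K$. We claim that for every $k\in\N_0$ and every admissible $\vphi$,
\begin{equation}\label{claim2}
  |\FT{\vphi u_\eps}(\xi)|\le C\eps^{-M-1}(1+|\xi|)^{-k}
  \qquad(\xi\in\Gamma_\eps).
\end{equation}
This is clear for $k=0$. The step from $k$ to $k+1$ follows from
(\ref{parts2}), on applying the lemma to $\psi$ and the induction hypothesis
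to $\chi$.

A single function $\vphi\in\D(K)$ is an admissible family. For it,
(\ref{claim2}) also holds when $|\xi|\le r_\eps$, since
$\FT{\vphi u_\eps}=O(\eps^{-M})$ and $(1+r_\eps)^k=O(\eps^{-1})$. As
$K\Subset U$ was arbitrary, the given point is not in $\WF(u)$.
\end{proof}

\section{Solvability for operators with coefficients in $\gC$}

For an operator (\ref{PDO}) with coefficients in $\gC$, the criterion of
\cite{HO} is stated in terms of the weight function
$\widetilde P^2(\xi)=\sum_\alpha|\partial^\alpha P(\xi)|^2$. Write $\|P\|$ for
the sum of the moduli of the coefficients of an ordinary polynomial $P$. For
fixed $\xi_0\in\R^n$, both $\|P\|$ and $\widetilde P^2(\xi_0)^{1/2}$ are norms
on the finite dimensional space of polynomials of degree at most $m$.
Consequently, for a generalized symbol, $\widetilde P^2(\xi_0)$ is invertible
if and only if
\begin{equation}\label{inv}
  \|P_\eps\|\ge\eps^N\qquad\text{for some $N$ and all small $\eps$.}
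\end{equation}
We first find a lattice on which a given polynomial is not too small.

\begin{lemma}\label{divisors}
There are $c>0$ and $L\in\N$, depending only on $m$ and $n$, with the
following property. For every polynomial $P$ of degree at most $m$ and every
$\eps\in(0,1]$, there is $\theta\in[0,1]^n$ such that
\[
  |P(\theta+\eps k)|\ge c\,\|P\|\,(1+|k|)^{-L}\qquad(k\in\Z^n).
\]
\end{lemma}

\begin{proof}
Let $P\ne0$ and $d=(m+1)^n$. Kronecker's substitution
$\theta(t)=(t,t^{m+1},\dots,t^{(m+1)^{n-1}})$ takes distinct monomials of
degree at most $m$ to distinct powers $t^j$ with $j<d$. Moreover, translation
by $\eta$ multiplies the norm $\|\cdot\|$ by at most $(1+|\eta|)^m$. So the
polynomials $q_k(t)=P(\theta(t)+\eps k)$ have degree less than $d$ and satisfy
\[
  \|q_k\|=\|P(\cdot+\eps k)\|\ge(1+|k|)^{-m}\|P\|.
\]
Put $\delta_k=\delta(1+|k|)^{-n-1}$, with $\delta>0$ so small that
$2d\sum_k\delta_k<1$. The real numbers within distance $\delta_k$ of a complex
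root of $q_k$ form a set of measure at most $2d\delta_k$. Hence some
$t\in[0,1]$ avoids all these sets. Every root $z$ of $q_k$ then satisfies
$1+|z|\le2+|t-z|\le3|t-z|/\delta_k$. Writing $q_k(s)=a\prod_j(s-z_j)$, we get
\[
  \|q_k\|\le|a|\prod_j(1+|z_j|)\le(3/\delta_k)^d\,|q_k(t)|.
\]
Take $\theta=\theta(t)$, $c=(\delta/3)^d$ and $L=m+(n+1)d$.
\end{proof}

\begin{thm}[{\cite[Theorem 7.7 and Corollary 7.9]{HO}}]
The equation $P(D)u=f$ has a solution $u\in\G(\Om)$ for every $f\in\Gc(\Om)$
if and only if $\widetilde P^2(\xi_0)$ is invertible for some $\xi_0\in\R^n$.
\end{thm}

\begin{proof}
Assume (\ref{inv}), and represent $f$ by a net in $\D(K)$ with $K\Subset\Om$.
Let $\eps$ be so small that $\|P_\eps\|\ge\eps^N$ and $K$ lies in the cube
$W_\eps=(-\pi/\eps,\pi/\eps)^n$; for the other $\eps$ put $u_\eps=0$. Apply
Lemma \ref{divisors} to $P_\eps$ and write $\xi_k=\theta+\eps k$. The Fourier
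expansion of $e^{-ix\theta}f_\eps(x)$ on $W_\eps$ reads
\[
  f_\eps(x)=\Big(\frac{\eps}{2\pi}\Big)^n
    \sum_{k\in\Z^n}\FT{f_\eps}(\xi_k)\,e^{ix\xi_k}\qquad(x\in W_\eps).
\]
Accordingly, define
\[
  u_\eps(x)=\Big(\frac{\eps}{2\pi}\Big)^n
    \sum_{k\in\Z^n}\frac{\FT{f_\eps}(\xi_k)}{P_\eps(\xi_k)}\,e^{ix\xi_k}
    \qquad(x\in\R^n).
\]
Let $l=L+n+1$. Since $1+|k|\le C\eps^{-1}(1+|\xi_k|)$, the lemma and
(\ref{decay}) give
\[
  |\xi_k|^{|\beta|}\,\frac{|\FT{f_\eps}(\xi_k)|}{|P_\eps(\xi_k)|}
  \le C\,\eps^{-N-l}\,\|f_\eps\|_{C^{|\beta|+l}}\,(1+|k|)^{-n-1}
\]
for all $\eps$ under consideration, with $C$ independent of $k$ and $\eps$.
Thus the series and all its derivatives converge uniformly, and
$(u_\eps)_\eps$ is moderate. Termwise differentiation shows that
$P_\eps(D)u_\eps=f_\eps$ on $W_\eps$. Each compact subset of $\Om$ lies in
$W_\eps$ for small $\eps$, so the class $u$ of $(u_\eps|_\Om)_\eps$ satisfies
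$P(D)u=f$ in $\G(\Om)$.

For the converse we argue as in \cite[Theorem 7.8]{HO}. If (\ref{inv}) fails,
there is a sequence $\eps_j\to0$ with $\|P_{\eps_j}\|<\eps_j^{\,j}$. Fix
$x_0\in\Om$. Then $P_{\eps_j}(D)u_{\eps_j}(x_0)\to0$ for every moderate net
$(u_\eps)_\eps$. Hence a test function $f$ with $f(x_0)=1$ is not of the form
$P(D)u$.
\end{proof}

\end{document}
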